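# Hedgehog Ramsey numbers from random matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Boyadzhiyska and Pavez-Signé constructed an $n$-vertex generalised hedgehog with two-colour Ramsey number $\Omega(n^{3/2}/\log n)$. We give a simpler, self-contained proof. It uses one union bound for each colour, with no concentration inequality and no auxiliary lemma. Separately, we show that the logarithmic loss is genuine for our hedgehog. Given the recent proof of the Ajtai–Erdős–Komlós–Szemerédi conjecture, its Ramsey number is $\Theta(n^{3/2}/\log n)$.

## 1. Introduction

For 3-graphs $H$ and $H'$, let $R(H,H')$ be the least $N$ such that every red/blue colouring of the triples of an $N$-set contains a blue $H$ or a red $H'$. Write $R(H)=R(H,H)$. Logarithms are natural.

A *generalised hedgehog* is a 3-graph whose vertices are divided into a *body* and a set of *spikes*. Each edge consists of two body vertices and a spike, and each spike lies in exactly one edge. We say that the spike is *on* the corresponding body pair. Every generalised hedgehog is 1-degenerate.

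### Previous results

The hypergraph Burr–Erdős conjecture asserted that hypergraphs of bounded degeneracy have linear Ramsey numbers. For 3-graphs and two colours, Kostochka and Rödl [6] disproved it for large degeneracy, and Dubroff, Girão, Hurley and Yap [4] disproved it for degeneracy eight.

The standard hedgehog has one spike on each body pair. Conlon, Fox and Rödl [3] bounded its Ramsey number by $O(n^{3/2})$, where $n$ is its number of vertices. Fox and Li [5] improved this to $O(n\log n)$.

Allen, Boyadzhiyska and Pavez-Signé [1] disproved all remaining cases of the conjecture with the following result, their main theorem.

**Theorem 1.** *There is a constant $c>0$ such that, for every sufficiently large $n$, some $n$-vertex generalised hedgehog $H_n$ satisfies*
$$R(H_n)\ge c\,\frac{n^{3/2}}{\log n}.$$

They also proved that $R(H,H')=O(n^{3/2})$ for all $n$-vertex generalised hedgehogs. They asked for the logarithmic gap to be closed, even just for the type of hedgehog used in their lower bound.

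Theirs is the only previous proof of Theorem 1 that I know. It first establishes three properties of a binomial random graph: small maximum degree (by Chernoff's inequality), no $K_{10}$, and no large independent set. It then colours a triple red if the triple contains an edge of this graph.

### What is new

**A simpler proof of Theorem 1.** We divide the vertices into equal blocks and put a random perfect matching between every two blocks. The resulting graph is regular for every outcome. The degree estimate, and Chernoff's inequality with it, therefore disappears. What remains is one elementary count for red and one for blue. Section 2 contains the whole proof and gives $c=1/1600$.

The shape of the hedgehog and the rule for colouring triples are taken from [1]; the rule also appears in [5]. The matchings form a *random lift* of a complete graph, a model whose independence number was studied by Amit, Linial and Matoušek [2]. The simplification comes from using this model here.

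**Sharpness.** The following result is not needed for Theorem 1.

**Theorem 2.** *The hedgehog $H_n$ of Section 2 satisfies*
$$R(H_n)=O\!\left(\frac{n^{3/2}\log\log n}{\log n}\right).$$
*With the independence bound of the preprint [7] in place of Shearer's bound [8], this improves to $R(H_n)=\Theta(n^{3/2}/\log n)$.*

The proof of Theorem 2 also shows that, for $H_n$, the bound in Theorem 1 implies the existence of a graph like the one we construct. In this sense that part of the argument cannot be removed.

For completeness, Section 3 gives a short account of the general upper bound from [1]. I do not close the gap for arbitrary generalised hedgehogs.

## 2. Proof of Theorem 1

Let $n$ be large, and put
$$t=\left\lfloor \frac{\sqrt n}{8}\right\rfloor,\qquad q=\left\lfloor\frac{t}{6\log t}\right\rfloor,\qquad N=t^2q .$$

**The hedgehog.** Take a body of $t$ vertices. Choose eight of them and call the 28 pairs they span *heavy*. Put one spike on every other body pair. This uses at most $t^2$ of the $n\ge 64t^2$ vertices. Distribute the rest as evenly as possible as spikes on the heavy pairs, so that each heavy pair gets at least $2t^2$ spikes. This is $H_n$.

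**The colouring.** Split $N$ vertices into $t^2$ blocks of size $q$. Between every two blocks, independently choose a uniformly random perfect matching. Colour a triple red if it contains a matched pair, and blue otherwise.

**Red copies.** Every vertex is matched to exactly $t^2-1$ others, so an unmatched pair lies in fewer than $2t^2$ red triples. A red $H_n$ therefore requires eight pairwise matched vertices. These must lie in distinct blocks, so their 28 pairs belong to 28 independent matchings. Hence
$$\Pr(\text{there is a red }H_n)\le N^8q^{-28}=t^{16}q^{-20}=o(1).$$

**Blue copies.** The body of a blue $H_n$ is a $t$-set containing no matched pair. Fix a $t$-set $T$, with $a_i$ vertices in block $i$.

Reveal one at a time the partners in block $j$ of these $a_i$ vertices. As long as the earlier partners have missed $T$, the next one hits $T$ with probability at least $a_j/q$. So they all miss $T$ with probability at most $(1-a_j/q)^{a_i}\le e^{-a_ia_j/q}$.

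Since each $a_i\le q$, we have $\sum_{i<j}a_ia_j\ge t(t-q)/2$. Multiplying over the pairs of blocks, summing over $T$, and using $e^{-t/(2q)}\le t^{-3}$ gives
$$\Pr(\text{there is a blue }H_n)\le N^te^{-t(t-q)/(2q)}\le\left(\frac{\sqrt e\,q}{t}\right)^t=o(1).$$

Some colouring thus has no monochromatic $H_n$, and
$$R(H_n)>t^2q=(1+o(1))\,\frac{n^{3/2}}{1536\log n}.\qquad\blacksquare$$

## 3. The general upper bound

This section is a compact version of the arguments of [1] and [3].

In a red/blue colouring of triples, call a pair *blue-poor* if it lies in fewer than $n$ blue triples. Define *red-poor* in the same way. If there are at least $2n+1$ vertices, no pair is both.

We use the following observation repeatedly, in both colours. While embedding an $n$-vertex generalised hedgehog in blue, we can always place a spike on a pair that is not blue-poor, because fewer than $n$ vertices have been used.

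**Lemma 3** (Conlon, Fox and Rödl). *In any colouring on at least $2n+1$ vertices, after possibly exchanging the colours, at least half the vertices lie in at most $2n$ blue-poor pairs each.*

*Proof.* Fix a vertex $u$. Let $X$ and $Y$ be the disjoint sets of vertices forming a blue-poor pair and a red-poor pair with $u$, respectively. Of the triples $uxy$ with $x\in X$ and $y\in Y$, at most $n|X|$ are blue and at most $n|Y|$ are red. Thus $|X||Y|\le n(|X|+|Y|)$, so $|X|\le2n$ or $|Y|\le 2n$. One of these alternatives holds for at least half the vertices. ∎

**Proposition 4** ([1]). *Any two $n$-vertex generalised hedgehogs $H,H'$ satisfy $R(H,H')\le\lceil 8n^{3/2}\rceil$.*

*Proof.* Lemma 3 gives a set $U$ of at least $4n^{3/2}$ vertices, each in at most $2n$ blue-poor pairs. It suffices to embed every $n$-vertex generalised hedgehog in blue.

List its body vertices in non-increasing order of degree. Their degrees sum to at most $2n$, so the $i$th shares an edge with at most $\min(i-1,2n/i)\le\sqrt{2n}$ earlier body vertices. Embed them in $U$ in this order, so that no pair carrying a spike is blue-poor. At each step at most $n+2n\sqrt{2n}<|U|$ vertices are excluded. Then place the spikes greedily. ∎

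## 4. Sharpness

Keep $t$, $q$ and $H_n$ from Section 2. Let $M$ be the least integer such that every graph with at least $M$ vertices and maximum degree at most $2n$ contains a $K_8$ or an independent $t$-set. Greedy selection shows that $M\le(2n+1)t$.

The two estimates in Section 2, applied to the graph of matched pairs, show that $M>t^2q$. In particular,
$$n^{5/4}=o(M).\tag{1}$$

**Proposition 5.** *For all sufficiently large $n$, we have $R(H_n)\le 6M$.*

Steps 2 and 3 below use an idea from Fox and Li [5]: pairs lying in few blue triples supply red spikes, once a small set of bad vertices is avoided.

*Proof.* Suppose that a colouring on $6M$ vertices has no monochromatic $H_n$. By Lemma 3, we may assume that there is a set $U$ of $3M$ vertices, each in at most $2n$ blue-poor pairs.

Put $s=\lceil n^{3/4}\rceil$. Let $P$ be the graph of blue-poor pairs in $U$. Let $Q\subseteq P$ be the graph on $U$ of pairs lying in fewer than $s$ blue triples. Since $P$ has maximum degree at most $2n$, for every $Z\subseteq U$ and $k>0$,
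$$\text{at most }\ 2n|Z|/k\ \text{ vertices have at least $k$ $P$-neighbours in $Z$.}\tag{2}$$

**Step 1: fewer than $M$ vertices have $Q$-degree less than $s$.**

Suppose otherwise. From these vertices, successively choose distinct $v_1,\dots,v_t$ so that, among its predecessors, $v_i$ has

- no $Q$-neighbour;
- fewer than $n^{1/4}$ $P$-neighbours;
- no $P$-neighbour at all if $i\le 8$.

By (2), each step excludes at most
$$t+ts+2n^{3/4}t+14n=O(n^{5/4})$$
vertices. By (1), the choice is possible.

Use $v_1,\dots,v_t$ as a body, with $v_1,\dots,v_8$ spanning the heavy pairs. At most $tn^{1/4}\le s/8$ body pairs are blue-poor. None of them is heavy, and each lies in at least $s$ blue triples. Since $t+s/8<s$, we can place their spikes first. The other spikes can then be placed greedily. This gives a blue $H_n$, a contradiction.

**Step 2: choose the heavy pairs of a red copy.**

Let $W$ be the set of vertices with $Q$-degree at least $s$. By Step 1, $|W|\ge 2M$. For each $u\in W$, fix a set $S_u\subseteq U$ of $s$ of its $Q$-neighbours.

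For distinct $u,v\in W$, say that $v$ *blocks* $u$ if $uvw$ is blue for at least $s/4$ vertices $w\in S_u\setminus\{v\}$. For fixed $u$, there are fewer than $s^2$ ordered pairs $(v,w)$ with $w\in S_u$ and $uvw$ blue. So at most $4s$ vertices block $u$. By averaging, there is a set $W'\subseteq W$ of at least $|W|/2\ge M$ vertices, each of which blocks at most $8s$ vertices.

An independent $t$-set of $P$ would be the body of a blue $H_n$. By the definition of $M$, the graph $P[W']$ therefore contains a clique $v_1,\dots,v_8$. Its pairs are blue-poor, so none of them is red-poor. These will be the heavy pairs.

**Step 3: complete the red copy.**

For $i=9,\dots,t$ in turn, we choose a body vertex $v_i$ and spikes on the pairs $v_jv_i$ with $j<i$, all inside $U$.

Choose an unused $v_i\in W'$ such that no earlier $v_j$ blocks $v_i$ and fewer than $s/4$ vertices of $S_{v_i}$ have been used. Applying (2) to the set of at most $n$ used vertices shows that these conditions exclude at most
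$$n+8st+8n^2/s=O(n^{5/4})$$
vertices. By (1), such a $v_i$ exists.

For each $j<i$, more than $s/2>t$ vertices $w\in S_{v_i}$ are unused and make $v_jv_iw$ red. We can therefore place distinct spikes on all these pairs.

Finally, place the spikes on the heavy pairs greedily. This gives a red $H_n$, a contradiction. ∎

*Proof of Theorem 2.* By the minimality of $M$, there is a $K_8$-free graph $G$ on $m=M-1$ vertices with maximum degree at most $2n$ and independence number $\alpha(G)<t$.

Shearer [8] proved that there is a constant $c_1>0$ such that, for all large $D$, every $K_8$-free graph on $m$ vertices with maximum degree at most $D$ has an independent set of size at least
$$c_1\,\frac{m\log D}{D\log\log D}.$$
Taking $D=2n$ gives $M=O(tn\log\log n/\log n)$. Proposition 5 now gives the first assertion.

The preprint [7] proves the Ajtai–Erdős–Komlós–Szemerédi conjecture. In particular, there is a constant $c_2>0$ such that every $K_8$-free graph on $m$ vertices with average degree $d\ge2$ has an independent set of size at least $c_2m(\log d)/d$.

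For our graph $G$, Turán's theorem gives $d\ge m/t-1\ge3$. Also $d\le2n$, and $(\log x)/x$ is decreasing for $x\ge3$. Hence
$$t>c_2\,\frac{m\log(2n)}{2n},$$
so $M=O(n^{3/2}/\log n)$. Proposition 5 and Theorem 1 give the second assertion. ∎
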